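\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Var}{\operatorname{Var}}

\title{Relaxation and maximal Gaussian perimeter of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the largest Gaussian perimeter of an intersection of $N$ half-spaces is $(e^{-1}+o(1))\sqrt{2\log N}$, which gives the sharp asymptotic constant in Nazarov's inequality. We also bound the Gaussian perimeter of any convex subset of $\R^n$ by $(\frac12(2\pi)^{-1/4}+o(1))\,n^{1/4}$, about one percent above the best known examples.
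\end{abstract}

\section{Introduction}

Upper bounds for the Gaussian perimeter $P_\gamma$ of convex sets have been studied since the work of Ball \cite{Ball}. They govern the error in the multivariate central limit theorem \cite{Bentkus,Raic}, the anti-concentration of Gaussian maxima \cite{CCK}, and the complexity of learning convex sets \cite{KOS}. The two basic quantities are
\begin{align*}
\cP(n)&=\sup\{P_\gamma(K):\ K\subset\R^n \text{ convex}\},\\
\cQ(N)&=\sup\{P_\gamma(K):\ K \text{ an intersection of at most $N$ half-spaces}\},
\end{align*}
where in the second line the dimension is arbitrary.

The order of growth is known in both cases. Ball showed that $\cP(n)\le 4n^{1/4}$, and Nazarov \cite{Nazarov} proved that $\cP(n)/n^{1/4}$ eventually lies between $0.28$ and $0.64$. Rai\v c \cite{Raic} lowered the second number to $0.59$. Nazarov's random construction was revisited in \cite{NP}, and Ivanisvili and Xie \cite{IX} raised the first number to $0.3125$. For polyhedra one has
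\[
(e^{-1}-o(1))\sqrt{2\log N}\le \cQ(N)\le \sqrt{2\log N}+2 .
\]
The lower bound comes from a translated orthant. The upper bound is known as Nazarov's inequality \cite{KOS,CCK}.

This leaves open the leading constants. To our knowledge the upper bounds above are the best available ones, and they exceed the examples by factors of about $1.9$ and $2.7$.

We approach the question through the idea used by Goldman and Novaga \cite{GN} to relax the perimeter in the Wiener space. In high dimension a set is described by a conditional expectation $u$ of its characteristic function, with values in $[0,1]$. The perimeter carried by the variables that have been averaged out is then estimated, fibre by fibre, through a function of $u$ alone. In \cite{GN} this is done by Ehrhard symmetrization, and the result is the lower envelope
\[
\int\sqrt{\mathcal U^2(u)+|D_\gamma u|^2}\,d\gamma ,
\]
where $\mathcal U(v)$ is the perimeter of a half-space of measure $v$.

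We run this scheme in the opposite direction. For a convex set whose facets are far from the origin, we show that the perimeter of a fibre, weighted by the inverse distance of the facets, is asymptotically at most
\[
\cV(u)=u\log\frac1u
\]
(Theorem \ref{relax}). The extremal fibre is no longer a half-space, but a product of many half-lines. The corresponding upper bound for the perimeter is
\[
\int\sqrt{\cV(u)\,(-x\cdot\nabla u)_+}\,d\gamma .
\]

Our main results (Theorems \ref{poly} and \ref{convex}) follow by maximizing these expressions in $u$:
\[
\lim_{N\to\infty}\frac{\cQ(N)}{\sqrt{2\log N}}=\frac1e,\qquad
\limsup_{n\to\infty}\frac{\cP(n)}{n^{1/4}}\le\frac1{2(2\pi)^{1/4}}=0.3158\ldots
\]
The first statement settles the problem for polyhedra. The second one determines the constant for general convex sets up to a factor $1.011$; we do not obtain its exact value.

The main difficulty is that the comparison with half-spaces works only for facets whose normals have a nonnegative scalar product. We prove that this condition holds asymptotically for the facets which matter (Proposition \ref{positivity}). This is an analogue of Talagrand's positivity principle for spin glasses \cite{Talagrand}, but it requires neither a perturbation of the model nor the Ghirlanda--Guerra identities.

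Section \ref{sec:prel} fixes the notation and collects some estimates on polyhedra. Section \ref{sec:pos} is devoted to the positivity principle, and Section \ref{sec:relax} to the upper bound for the relaxed perimeter. In Section \ref{sec:max} we prove the main results and deduce a sharp lower bound for the variance of Gaussian maxima.

\section{Gaussian perimeter and polyhedra}\label{sec:prel}

We write $\gamma$ for the standard Gaussian measure on $\R^n$, and $p_\tau$ for the density of the centered Gaussian measure with covariance $\tau\,\mathrm{Id}$. In dimension one this density is denoted by $\varphi_\tau$, we set $\varphi=\varphi_1$, and $\Phi$ is the distribution function of $\varphi$. Positive and negative parts are denoted by $a_\pm\ge0$. We shall use the standard facts
\begin{equation}\label{mills}
\frac{\varphi(a)}{\Phi(-a)}\ \text{ is increasing},\qquad
\frac{\varphi(a)}{\Phi(-a)}\le 1+a_+,\qquad
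\lim_{a\to+\infty}\frac{\varphi(a)}{a\,\Phi(-a)}=1 .
\end{equation}
The function $\cV$ is continuous and concave on $[0,1]$, with $\cV(0)=\cV(1)=0$, maximum $1/e$ and integral $1/4$.

All convex sets are closed and have nonempty interior. Their perimeter is $P_\gamma(K)=\int_{\partial K}p_1\,d\mathcal H^{n-1}$. Every convex set is a decreasing intersection of polyhedra, and $P_\gamma$ is lower semicontinuous in $L^1_\gamma$. It is therefore enough to bound the perimeter of polyhedra.

We write a polyhedron as
\[
K=\{f\le0\},\qquad f=\max_{1\le i\le N}h_i,\qquad h_i(x)=\theta_i\cdot x-\rho_i ,
\]
where the $\theta_i$ are distinct unit vectors. The numbers $q_{ij}=\theta_i\cdot\theta_j$ are called overlaps. We let
\[
F_i=K\cap\{h_i=0\},\qquad P_i=\int_{F_i}p_1\,d\mathcal H^{n-1},\qquad C_i=\{h_i>h_j \text{ for all } j\ne i\}.
\]
Then $P_\gamma(K)=\sum_iP_i$. The cells $C_i$ partition $\R^n$ up to a null set, and $\nabla f=\theta_i$ on $C_i$. Notice that if some constraints are removed, the remaining $P_i$ can only increase.

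For $\tau\in(0,1]$ we define
\begin{gather*}
u_\tau(x)=\int_Kp_\tau(w-x)\,dw,\qquad \pi_{i,\tau}(x)=\int_{C_i}p_\tau(w-x)\,dw,\\
D_{i,\tau}(x)=\int_{F_i}p_\tau(w-x)\,d\mathcal H^{n-1}(w),\qquad
\kappa_{i,\tau}(x)=\frac1{\sqrt\tau}\Big(1+\frac{|h_i(x)|}{\sqrt\tau}\Big).
\end{gather*}
For $s\ge0$, a superscript $s$ refers to the polyhedron $K^s=\{f\le s\}$. Its cells, and hence the $\pi_{i,\tau}$, do not depend on $s$. The divergence theorem and the coarea formula give
\begin{equation}\label{deriv}
\nabla u_\tau=-\sum_iD_{i,\tau}\,\theta_i,\qquad
u^s_\tau-u_\tau=\int_0^s\sum_iD^{s'}_{i,\tau}\,ds' .
\end{equation}

The next lemma is essentially due to Nazarov \cite{Nazarov}.

\begin{lem}\label{prism}
For every polyhedron, every $\tau\in(0,1]$ and every $s>0$ we have
\begin{equation}\label{outer}
D^s_{i,\tau}\ge D_{i,\tau}\exp\Big(\frac{sh_i}{\tau}-\frac{s^2}{2\tau}\Big),\qquad
D_{i,\tau}\le\kappa_{i,\tau}\,\pi_{i,\tau},
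\end{equation}
and
\begin{equation}\label{naz}
\sum_i\frac{P_i}{1+(\rho_i)_+}\le1,\qquad \sum_i\rho_iP_i\le\sqrt{2n}.
\end{equation}
\end{lem}

\begin{proof}
If $w\in F_i$, then $h_i(w+s\theta_i)=s$ and $h_j(w+s\theta_i)\le sq_{ij}<s$ for $j\neq i$. Thus $w+s\theta_i\in F_i^s\cap C_i$. Moreover
\[
p_\tau(w+s\theta_i-x)=p_\tau(w-x)\,\frac{\varphi_\tau(s-h_i(x))}{\varphi_\tau(h_i(x))},
\]
which gives the first inequality. Integrating in $s$ we find
\[
\pi_{i,\tau}\ge D_{i,\tau}\,\frac{\Phi(h_i/\sqrt\tau)}{\varphi_\tau(h_i)} .
\]
By \eqref{mills} this implies the second inequality and, for $\tau=1$ and $x=0$, the third one. Finally $\sum_i\rho_iP_i=\int_K(n-|x|^2)\,d\gamma\le\sqrt{2n}$, by the divergence theorem and the Cauchy--Schwarz inequality.
\end{proof}

Let $B$ be a standard Brownian motion in $\R^n$, and set
\[
X=B_1,\qquad Y_\tau=B_{1-\tau}.
\]
Then $u_\tau(Y_\tau)=\E[\chi_K(X)\,|\,Y_\tau]$ is the conditional expectation that we shall work with. Whenever no point is specified, a function with subscript $\tau$ is evaluated at $Y_\tau$, and we write $h_{i,\tau}=h_i(Y_\tau)$. We denote by $Z$ a standard Gaussian vector and by $\xi$ a standard Gaussian variable, both independent of $B$.

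\begin{lem}\label{bridge}
For $0<\tau\le t\le1$ and every Borel function $g\ge0$,
\begin{equation}\label{cond}
\E\big[D_{i,\tau}\,g(h_{i,\tau})\,\big|\,Y_t\big]
=\frac{D_{i,t}}{\varphi_t(h_{i,t})}\,
\E\big[\varphi_\tau(h_{i,\tau})\,g(h_{i,\tau})\,\big|\,Y_t\big].
\end{equation}
In particular,
\begin{equation}\label{law}
\E\big[D_{i,\tau}\,g(h_{i,\tau})\big]=P_i\;\E\, g\big(-\tau\rho_i+\sqrt{\tau(1-\tau)}\,\xi\big).
\end{equation}
\end{lem}

\begin{proof}
The quotient $D_{i,\tau}(x)/\varphi_\tau(h_i(x))$ depends only on the projection of $x$ on $\theta_i^\perp$. It is the heat semigroup of $\theta_i^\perp$ applied to the characteristic function of the projection of $F_i$. Since the components of $B$ along $\theta_i$ and $\theta_i^\perp$ are independent, \eqref{cond} follows from the semigroup property. For \eqref{law}, take $t=1$ and recall that $h_{i,\tau}$ is Gaussian with mean $-\rho_i$ and variance $1-\tau$.
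\end{proof}

\section{Positivity of the overlaps}\label{sec:pos}

In this section we show that the quantity
\[
\nu_\tau=\sum_{i,j}\pi_{i,\tau}\,\pi_{j,\tau}\,(q_{ij})_-
\]
is small in mean when $\tau$ is of order $R^{-2}$, under the assumption
\begin{equation}\label{hyp}
\rho_i\le R\quad\text{for all } i,\qquad \E f(X)\le R .
\end{equation}
The mean overlap is nonnegative for a trivial reason: it equals
\[
\mu(t):=\E\Big|\sum_i\pi_{i,t}\,\theta_i\Big|^2=\E\big|\E[\nabla f(X)\,|\,Y_t]\big|^2\in[0,1].
\]
In order to control the negative part we use, as is customary for spin glasses \cite{Talagrand}, two copies of the system coupled through their overlap. For $T>0$ we let
\[
G(x,x')=\max_{i,j}\big(h_i(x)+h_j(x')-Tq_{ij}\big).
\]
Given $t\in(0,1]$ we set $X^t=Y_t+\sqrt t\,Z$, so that $X$ and $X^t$ are independent and identically distributed conditionally on $Y_t$.

The first lemma may be seen as a nonlinear version of Hu's correlation inequality for convex functions \cite{Hu}.

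\begin{lem}\label{decouple}
For all $T>0$ and $t\in(0,1]$ we have $\E\, G(X,X)\le \E\, G(X,X^t)$.
\end{lem}

\begin{proof}
For $\beta>0$ let
\[
G_\beta(x,x')=\frac1\beta\log\sum_{i,j}e^{\beta(h_i(x)+h_j(x')-Tq_{ij})} .
\]
Let $w_{ij}$ be the probability weights proportional to the terms of this sum, and let $w_i'$ and $w_j''$ be their marginals. A direct computation gives
\[
\sum_{k=1}^n\frac{\partial^2G_\beta}{\partial x_k\,\partial x'_k}=\beta\sum_{i,j}(w_{ij}-w_i'w_j'')\,q_{ij}.
\]
The matrix $w_{ij}-w_i'w_j''$ has vanishing row and column sums. Moreover $\log w_{ij}-\log(w_i'w_j'')$ equals $-\beta Tq_{ij}$ plus a function of $i$ and a function of $j$. Hence
\[
-\beta T\sum_{i,j}(w_{ij}-w_i'w_j'')\,q_{ij}
=\sum_{i,j}(w_{ij}-w_i'w_j'')\big(\log w_{ij}-\log(w_i'w_j'')\big)\ge0 .
\]
Let now $Z_0$ be an independent copy of $Z$, and $Z_r=rZ_0+\sqrt{1-r^2}\,Z$. By Gaussian integration by parts, for every $y\in\R^n$ and $r\in(0,1)$,
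\[
\frac d{dr}\,\E\, G_\beta(y+\sqrt t\,Z_0,\,y+\sqrt t\,Z_r)
=t\;\E\sum_k\frac{\partial^2G_\beta}{\partial x_k\,\partial x'_k}\le0 .
\]
We compare $r=1$ with $r=0$, and average over $y=Y_t$. Since $G_\beta\to G$ uniformly as $\beta\to\infty$, the lemma follows.
\end{proof}

When $\sqrt t$ is large compared with $T$, the coupling has little effect on the maximizers.

\begin{lem}\label{indep}
There is a universal constant $C$ such that, under \eqref{hyp}, for all $T>0$, $t\in(0,1]$ and $\eta\in(0,1)$,
\[
\frac{\E\, G(X,X^t)-2\,\E f(X)}{T}\le-\mu(t)+8\eta+e^{CTR/\eta^4}\,\frac T{\sqrt t}.
\]
\end{lem}

\begin{proof}
We set
\[
\Theta(x)=\{\theta_j:\ h_j(x)\ge f(x)-2T\},\qquad
r(x,v)=f(x-Tv)-f(x)+Tv\cdot\nabla f(x).
\]
Since $f$ is convex and $1$-Lipschitz, we have $0\le r\le 2T$ for $|v|\le1$, and $r$ is $2T$-Lipschitz in $v$.

\smallskip
\noindent{\it Step 1.} Let $(i,j)$ realize the maximum in $G(X,X^t)$. Comparing with the pair of indices which realize $f(X)$ and $f(X^t)$, we see that $\theta_j\in\Theta(X^t)$. Moreover
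\begin{align*}
h_i(X)-Tq_{ij}&\le f(X-T\theta_j)=f(X)-T\theta_j\cdot\nabla f(X)+r(X,\theta_j),\\
h_j(X^t)-T\theta_j\cdot\nabla f(X)&\le f(X^t)-T\,\nabla f(X)\cdot\nabla f(X^t)+r(X^t,\nabla f(X)).
\end{align*}
We add these inequalities and take expectations. Since $\nabla f(X)\in\Theta(X)$ and the pair $(X,X^t)$ is exchangeable, we get
\begin{equation}\label{step1}
\E\, G(X,X^t)\le2\,\E f(X)-T\mu(t)+2\,\E\max_{v\in\Theta(X^t)}r(X,v).
\end{equation}

\smallskip
\noindent{\it Step 2.} Let $W(x)=\E\max_{v\in\Theta(x)}v\cdot Z\ge0$. For $c>0$ we have
\[
\E f(x+cZ)\ge f(x)-2T+cW(x).
\]
The vector $X+cZ$ has the same law as $\lambda X$, with $\lambda=\sqrt{1+c^2}$, and $f(\lambda x)\le\lambda f(x)+(\lambda-1)R$. By \eqref{hyp},
\[
c\,\E W(X)\le 2T+2R(\lambda-1)\le 2T+Rc^2 .
\]
Choosing $c=\sqrt{T/R}$ we find $\E W(X)\le3\sqrt{TR}$.

Sudakov's inequality \cite[Th.~3.18]{LT} states that an $\eta$-separated subset of $\Theta(x)$ has at most $\exp(C_0W(x)^2/\eta^2)$ elements, with $C_0$ universal. By Markov's inequality, with probability at least $1-\eta$ the set $\Theta(X^t)$ thus contains an $\eta$-net with at most $e^{CTR/\eta^4}$ elements, where $C=9C_0$.

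\smallskip
\noindent{\it Step 3.} Let $g=f*p_t$. For $|v|\le1$ we have
\[
\partial^2_{v}g(y)=t^{-1/2}\,\E\big[(v\cdot Z)\,\partial_vf(y+\sqrt t\,Z)\big]\le t^{-1/2}.
\]
Hence, for fixed $v$,
\[
\E[r(X,v)\,|\,Y_t,X^t]=g(Y_t-Tv)-g(Y_t)+Tv\cdot\nabla g(Y_t)\le\frac{T^2}{2\sqrt t}.
\]
Conditionally on $(Y_t,X^t)$, we bound the maximum over the net by the sum over the net. This gives
\[
\E\max_{v\in\Theta(X^t)}r(X,v)\le 2T\eta+2T\eta+e^{CTR/\eta^4}\frac{T^2}{2\sqrt t},
\]
and we conclude by \eqref{step1}.
\end{proof}

\begin{prop}\label{positivity}
For all $L>0$ and $\eta\in(0,1)$ there exists $R_0=R_0(L,\eta)$ with the following property. If \eqref{hyp} holds with $R\ge R_0$, in any dimension, then
\[
\E\,\nu_\tau\le18\eta\qquad\text{for all }0<\tau\le L/R^2 .
\]
\end{prop}

\begin{proof}
Let $d_j=f(X)-h_j(X)\ge0$, and let $J$ be the index of the cell containing $X^t$. We have $h_J(X)=f(X^t)-\theta_J\cdot(X^t-X)$ and $\E[X\,|\,X^t]=(1-t)X^t$. Therefore
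\begin{equation}\label{depth}
\E\sum_j\pi_{j,t}\,d_j=\E\,d_J=t\,\E[\theta_J\cdot X^t]=t\,\E[f(X^t)+\rho_J]\le2tR .
\end{equation}
Consider the random variable
\[
\Lambda=\frac{G(X,X)-2f(X)}T=\max_{i,j}\Big(-q_{ij}-\frac{d_i+d_j}T\Big),
\]
and let $\tau\le t\le t'\le1$. For all $i,j$ we have $(q_{ij})_-\le\Lambda_++(d_i+d_j)/T$. Averaging with the weights $\pi_{i,\tau}\pi_{j,\tau}$ and using \eqref{depth}, we get
\[
\E\,\nu_\tau\le\E\Lambda_++\frac{4tR}T .
\]
Averaging instead $-\Lambda\le q_{ij}+(d_i+d_j)/T$ with the weights $\pi_{i,t}\pi_{j,t}$, we bound $-\Lambda$ by the nonnegative quantity $|\sum_i\pi_{i,t}\theta_i|^2+\frac2T\sum_j\pi_{j,t}d_j$. Hence
\[
\E\Lambda_-\le\mu(t)+\frac{4tR}T .
\]
Finally, $\E\Lambda$ is bounded by Lemmas \ref{decouple} and \ref{indep}, applied with $t'$. Since $\Lambda_+=\Lambda+\Lambda_-$, we arrive at
\begin{equation}\label{nu}
\E\,\nu_\tau\le\mu(t)-\mu(t')+\frac{8tR}T+8\eta+e^{CTR/\eta^4}\frac T{\sqrt{t'}} .
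\end{equation}

We now choose the scales. Let $\ell_0=L$, and let $\ell_{k+1}\ge\ell_k$ be so large that
\[
e^{C\ell_k/\eta^5}\,\frac{\ell_k}{\eta\sqrt{\ell_{k+1}}}\le\eta .
\]
Let $m=\lceil1/\eta\rceil$ and $R_0=\sqrt{\ell_m}$. As $\mu$ takes values in $[0,1]$, for $R\ge R_0$ there is $k<m$ such that $\mu(\ell_k/R^2)-\mu(\ell_{k+1}/R^2)\le\eta$. It remains to apply \eqref{nu} with $t=\ell_k/R^2$, $t'=\ell_{k+1}/R^2$ and $T=\ell_k/(\eta R)$.
\end{proof}

\section{Relaxation of the perimeter of convex sets}\label{sec:relax}

In this section we bound the weighted perimeter of the fibres by $\cV(u_t)$.

\begin{defin}
For $\eps\in(0,1]$ and $R>0$, we denote by $\cK(\eps,R)$ the class of polyhedra, in any dimension, such that $\eps R\le\rho_i\le R$ for all $i$. For a polyhedron with all $\rho_i>0$ we let
\[
\Delta(K,t)=\E\Big(\sum_i\frac{D_{i,t}}{\rho_i}-\cV(u_t)\Big)_+ .
\]
\end{defin}

We begin by comparing $K$ with each of the half-spaces $\{h_i\le0\}$. Let
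\[
\psi_{i,\tau}=\frac{\varphi_\tau(h_i)}{\Phi(-h_i/\sqrt\tau)},\qquad
\cM_\tau=\sum_iD_{i,\tau}\,\psi_{i,\tau},\qquad
\cN_\tau=\sum_{i,j}(q_{ij})_-\,D_{i,\tau}D_{j,\tau}.
\]
Notice that $\psi_{i,\tau}\le\kappa_{i,\tau}$ by \eqref{mills}.

\begin{lem}\label{half}
At every point of $\R^n$ we have
\[
\frac{|\nabla u_\tau|^2}{u_\tau}\ge\cM_\tau-\min\Big(\cM_\tau,\frac{\cN_\tau}{u_\tau}\Big).
\]
\end{lem}

\begin{proof}
Fix $x$ and $i$, and write $\psi=\psi_{i,\tau}(x)$ and $a=a(w)=\theta_i\cdot(w-x)$. Consider the vector field
\[
V(w)=\zeta(w)\,p_\tau(w-x)\,\theta_i,\qquad
\zeta(w)=1-\psi\,\frac{\Phi(a/\sqrt\tau)}{\varphi_\tau(a)} .
\]
On $K$ we have $a\le-h_i(x)$, so that $0\le\zeta\le1$ by \eqref{mills}. Since $p_\tau(w-x)/\varphi_\tau(a)$ is constant in the direction $\theta_i$, we have
\[
\operatorname{div}V=\theta_i\cdot\nabla p_\tau(w-x)-\psi\,p_\tau(w-x).
\]
Integrating over $K$ we obtain
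\[
-\theta_i\cdot\nabla u_\tau(x)-\psi\,u_\tau(x)=\sum_jq_{ij}\int_{F_j}\zeta\,p_\tau(w-x)\,d\mathcal H^{n-1}
\ge-\sum_j(q_{ij})_-D_{j,\tau}(x).
\]
We multiply by $D_{i,\tau}/u_\tau$ and sum over $i$. By \eqref{deriv} this gives $|\nabla u_\tau|^2/u_\tau\ge\cM_\tau-\cN_\tau/u_\tau$. The left-hand side is also nonnegative, whence the claim.
\end{proof}

Let now $I(a)=\cV(\Phi(a))/\varphi(a)$ and
\[
\omega(b)=\sup_{b'\ge b,\ |c|\le1}\E\big(1-b'I(b'+c\,\xi)\big)_+ .
\]
By \eqref{mills} we have $aI(a)\to1$ as $a\to+\infty$. Since $I\ge0$, it follows that $\omega(b)\to0$ as $b\to+\infty$.

\begin{prop}\label{entropy}
If $\rho_i\ge\rho\ge1$ for all $i$, then for every $t\in(0,1]$
\[
\Delta(K,t)\le2\,\omega(\rho\sqrt t)+\mathcal E(K,t),\qquad
\mathcal E(K,t):=\frac12\int_0^t\E\min\Big(\cM_\tau,\frac{\cN_\tau}{u_\tau}\Big)d\tau .
\]
\end{prop}

\begin{proof}
As $\tau$ decreases, $u_\tau(Y_\tau)$ is a bounded martingale with final value $\chi_K(X)$. Since $\cV''(v)=-1/v$ and $\cV(0)=\cV(1)=0$, It\^o's formula gives
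\begin{equation}\label{ito}
\cV(u_t)=\frac12\int_0^t\E\Big[\frac{|\nabla u_\tau|^2}{u_\tau}\,\Big|\,Y_t\Big]d\tau .
\end{equation}
This is F\"ollmer's formula for the entropy \cite{Follmer,Lehec}. For the half-space $\{h_i\le0\}$ it reads
\[
\cV\big(\Phi(-h_{i,t}/\sqrt t)\big)=\frac12\int_0^t\E\big[\varphi_\tau(h_{i,\tau})\,\psi_{i,\tau}\,\big|\,Y_t\big]d\tau .
\]
Combining the last identity with \eqref{cond}, we find
\[
\frac12\int_0^t\E[\cM_\tau\,|\,Y_t]\,d\tau=\sum_iD_{i,t}\,\sqrt t\;I(-h_{i,t}/\sqrt t).
\]
By \eqref{ito} and Lemma \ref{half} it follows that
\[
\Delta(K,t)\le\sum_i\E\Big[\frac{D_{i,t}}{\rho_i}\big(1-\rho_i\sqrt t\;I(-h_{i,t}/\sqrt t)\big)_+\Big]+\mathcal E(K,t).
\]
By \eqref{law} the sum is at most $\omega(\rho\sqrt t)\sum_iP_i/\rho_i$, and $\sum_iP_i/\rho_i\le2$ by \eqref{naz}.
\end{proof}

We can now prove the main estimate.

\begin{thm}\label{relax}
For every $\eps\in(0,1]$ there are functions $t(R)$ and $\delta(R)$, tending to zero as $R\to\infty$, such that for $R$ large
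\[
\Delta(K,t(R))\le\delta(R)\qquad\text{for all }K\in\cK(\eps,R).
\]
\end{thm}

\begin{proof}
We claim that, for every $L\ge1$,
\begin{equation}\label{claim}
\limsup_{R\to\infty}\ \sup_{K\in\cK(\eps,R)}\Delta(K,L/R^2)\le2\,\omega(\eps\sqrt L).
\end{equation}
The theorem follows by letting $L=L(R)$ tend to infinity slowly enough. To prove the claim, let $t=L/R^2$, and assume that $R\ge2/\eps$ and $t\le1$. By \eqref{naz} we have $\sum_iP_i/\rho_i\le2$, and $P_\gamma(K^s)\le2R$ for $0\le s\le1$.

\smallskip
\noindent{\it Step 1.} Suppose first that $\E f(X)>R$. The Gaussian Poincar\'e inequality gives $\Var f(X)\le1$, so that $\gamma(\{f\le1\})\le(R-1)^{-2}$. On the other hand, by \eqref{deriv} and \eqref{outer},
\[
\gamma(\{f\le1\})\ge\sum_iP_i\int_0^1e^{-s\rho_i-s^2/2}\,ds\ge e^{-3/2}\sum_i\frac{P_i}{\rho_i}.
\]
Hence $\Delta(K,t)\le e^{3/2}(R-1)^{-2}$. From now on we may therefore assume \eqref{hyp}.

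\smallskip
\noindent{\it Step 2.} Fix $\eta\in(0,1/10)$ and $\lambda\in(0,1)$. We estimate $\mathcal E(K^s,t)$ on average over $s\in(0,\eta/R)$. In this step all quantities refer to $K^s$, and $C_L$ denotes constants depending only on $L$. For $\tau\le t$ we have $\sqrt\tau(\rho_i+s)\le2\sqrt L$, so that \eqref{law} gives
\begin{equation}\label{moments}
\E\sum_iD_{i,\tau}\,\kappa_{i,\tau}^m\le C_L\,R\,\tau^{-m/2},\qquad m=2,3 .
\end{equation}
We use the bound
\[
\min(\cM_\tau,\cN_\tau/u_\tau)\le\cN_\tau/\lambda+\cM_\tau\,\chi_{\{u_\tau<\lambda\}} .
\]

By \eqref{outer} we have $D_{i,\tau}\le(\pi_{i,\tau}D_{i,\tau}\kappa_{i,\tau})^{1/2}$. Two applications of the Cauchy--Schwarz inequality then yield
\[
\cN_\tau\le\nu_\tau^{1/2}\sum_iD_{i,\tau}\kappa_{i,\tau}
\le\nu_\tau^{1/2}\Big(\sum_iD_{i,\tau}\kappa_{i,\tau}^3\Big)^{1/2}.
\]
Recall that $\nu_\tau$ does not depend on $s$. Setting $\bar\nu=\sup_{\tau\le t}\E\,\nu_\tau$, we get from \eqref{moments}
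\[
\int_0^t\E\,\cN_\tau\,d\tau\le C_L\,\bar\nu^{1/2}R^{1/2}\int_0^t\tau^{-3/4}d\tau\le C_L\,\bar\nu^{1/2}.
\]

As for the second term, $\sum_iD_{i,\tau}$ is the derivative in $s$ of $u_\tau$, by \eqref{deriv}. Hence
\[
\int_0^{\eta/R}\chi_{\{u_\tau<\lambda\}}\sum_iD_{i,\tau}\,ds\le\lambda .
\]
Since $\psi_{i,\tau}\le\kappa_{i,\tau}$, the Cauchy--Schwarz inequality and \eqref{moments} give
\[
\frac R\eta\int_0^{\eta/R}\E\big[\cM_\tau\,\chi_{\{u_\tau<\lambda\}}\big]\,ds
\le\Big(\frac{R\lambda}\eta\Big)^{1/2}\Big(\frac{C_LR}\tau\Big)^{1/2}.
\]
Integrating over $\tau\in(0,t)$, we conclude that for some $s\in(0,\eta/R)$
\begin{equation}\label{err}
\mathcal E(K^s,t)\le C_L\Big(\frac{\bar\nu^{1/2}}\lambda+\sqrt{\lambda/\eta}\Big).
\end{equation}

\smallskip
\noindent{\it Step 3.} We compare $K$ with $K^s$. By \eqref{outer}, and since $\rho_i\ge1$,
\[
\frac{D_{i,t}}{\rho_i}-\frac{D^s_{i,t}}{\rho_i+s}\le\frac{D_{i,t}}{\rho_i}\Big(s+\frac{s|h_{i,t}|}t+\frac{s^2}t\Big).
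\]
By \eqref{law}, the sum over $i$ of the right-hand sides has expectation at most
\[
2\Big(s+sR+\frac s{\sqrt t}+\frac{s^2}t\Big)\le8\eta .
\]
Moreover $\E(u^s_t-u_t)=\gamma(K^s\setminus K)\le2Rs\le2\eta$. The function $\cV$ is concave, hence subadditive, and it is increasing on $[0,1/e]$. Therefore $\E(\cV(u_t^s)-\cV(u_t))_+\le\cV(2\eta)$.

Using Proposition \ref{entropy} for $K^s$, together with \eqref{err}, we obtain
\[
\Delta(K,t)\le2\,\omega(\eps\sqrt L)+C_L\Big(\frac{\bar\nu^{1/2}}\lambda+\sqrt{\lambda/\eta}\Big)+8\eta+\cV(2\eta).
\]
By Proposition \ref{positivity}, $\bar\nu$ tends to zero as $R\to\infty$, uniformly in $K$. Letting in this order $R\to\infty$, $\lambda\to0$ and $\eta\to0$, we get \eqref{claim}.
\end{proof}

In the Wiener space, Theorem \ref{relax} takes the form of an upper counterpart of the relaxation theorem of \cite{GN}. We endow $\R^{\mathbb N}$ with the product Gaussian measure, still denoted by $\gamma$, and we identify polyhedra with cylindrical sets.

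\begin{cor}\label{weak}
Let $K_k\in\cK(\eps,R_k)$ with $R_k\to\infty$, and assume that $\chi_{K_k}$ converges to $u$ weakly in $L^2_\gamma$. Then
\[
\limsup_{k\to\infty}\sum_i\frac{P_i(K_k)}{\rho_i(K_k)}\le\int\cV(u)\,d\gamma .
\]
For every constant $u\in(0,1)$ there is a sequence for which equality holds.
\end{cor}

\begin{proof}
Let $S_tv(x)=\int v(\sqrt{1-t}\,x+\sqrt t\,z)\,d\gamma(z)$ and $t_k=t(R_k)$. Since $\E D_{i,t}=P_i$, Theorem \ref{relax} bounds the sum by $\int\cV(S_{t_k}\chi_{K_k})\,d\gamma+\delta(R_k)$. The operators $S_t$ are self-adjoint and converge strongly to the identity as $t\to0$. Hence $S_{t_k}\chi_{K_k}$ converges weakly to $u$. The functional $\int\cV(v)\,d\gamma$ is concave and continuous on $\{0\le v\le1\}$, so it is weakly upper semicontinuous, and the inequality follows.

For constant $u$, take $K_k=\{x_1\le R_k,\dots,x_k\le R_k\}$ with $\Phi(R_k)^k=u$. These sets converge weakly to $u$. The sum equals $k\varphi(R_k)\Phi(R_k)^{k-1}/R_k$, which tends to $\cV(u)$ by \eqref{mills}.
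\end{proof}

The weight $1/\rho_i$ can be removed by using the radial derivative of $u_t$.

\begin{cor}\label{functional}
As $R\to\infty$, uniformly in $K\in\cK(\eps,R)$, we have with $t=t(R)$
\[
P_\gamma(K)\le\E\sqrt{\cV(u_t)\,(-Y_t\cdot\nabla u_t)_+}+o(R).
\]
\end{cor}

\begin{proof}
Let $A=\sum_iD_{i,t}/\rho_i$ and $A'=\sum_i\rho_iD_{i,t}$. Then
\[
P_\gamma(K)=\E\sum_iD_{i,t}\le\E\sqrt{AA'},\qquad \E A'\le RP_\gamma(K)\le2R^2 .
\]
Writing $A\le\cV(u_t)+(A-\cV(u_t))_+$ and using Theorem \ref{relax}, we get
\[
P_\gamma(K)\le\E\sqrt{\cV(u_t)A'}+R\sqrt{2\delta(R)} .
\]
By \eqref{deriv} we have $A'=-Y_t\cdot\nabla u_t-\sum_iD_{i,t}h_{i,t}$. By \eqref{law},
\[
\E\sum_iD_{i,t}|h_{i,t}|\le2R(tR+\sqrt t)=o(R^2).
\]
Since $\cV\le1$, the result follows.
\end{proof}

\section{Maximal perimeter of convex sets}\label{sec:max}

We now prove the results announced in the introduction. As in \cite{Nazarov}, the facets which are too close to the origin or too far from it are treated separately.

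\begin{thm}\label{poly}
As $N\to\infty$ we have $\cQ(N)=(e^{-1}+o(1))\sqrt{2\log N}$.
\end{thm}

\begin{proof}
Let $R=\sqrt{2\log N}$ and $\eps\in(0,1)$, and let $K$ be defined by at most $N$ constraints. If $\rho_i>R$, then $P_i\le\varphi(R)\le1/N$, so these facets contribute at most $1$ to the perimeter. By \eqref{naz}, the facets with $\rho_i<\eps R$ contribute at most $1+\eps R$.

Removing both families of constraints, we are left either with the whole space or with a polyhedron $K'\in\cK(\eps,R)$. In the latter case Theorem \ref{relax} gives
\[
P_\gamma(K')\le R\sum_i\frac{P_i(K')}{\rho_i}\le R\big(\E\,\cV(u_t)+\delta(R)\big)\le R\big(e^{-1}+\delta(R)\big).
\]
Thus $\cQ(N)\le2+R(e^{-1}+\eps+\delta(R))$. We let $N\to\infty$ and then $\eps\to0$.

For the lower bound, let $\Phi(-\rho)=1/N$, so that $\rho/R\to1$. The set $\{x_1\le\rho,\dots,x_N\le\rho\}$ has perimeter $N\varphi(\rho)(1-1/N)^{N-1}=(e^{-1}+o(1))\rho$.
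\end{proof}

\begin{rem}
Consider $N$ jointly Gaussian variables with unit variances, and with arbitrary means and correlations. By the coarea formula, the density of their maximum at almost every point is the perimeter of an intersection of $N$ half-spaces. It is therefore at most $(e^{-1}+o(1))\sqrt{2\log N}$, a value attained by independent centered variables. This is the asymptotically sharp form of the anti-concentration inequality in \cite{CCK}.
\end{rem}

\begin{thm}\label{convex}
We have
\[
\limsup_{n\to\infty}\frac{\cP(n)}{n^{1/4}}\le\frac1{2(2\pi)^{1/4}} .
\]
\end{thm}

\begin{proof}
Let $K\subset\R^n$ be a polyhedron and $\eps\in(0,1)$. We first remove the constraints with $\rho_i<\eps n^{1/4}$. By the first inequality in \eqref{naz}, the perimeter decreases by at most $1+\eps n^{1/4}$. All the remaining $\rho_i$ are positive. By the second inequality in \eqref{naz}, we can then remove the constraints with $\rho_i>R:=n^{1/4}/\eps$, losing at most $\sqrt2\,\eps n^{1/4}$. Since $\eps$ is arbitrary, it is enough to prove the bound for $K\in\cK(\eps^2,R)$.

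We apply Corollary \ref{functional} and pass to polar coordinates. Let $\varrho$ be the density of $|Y_t|$. For a unit vector $z$ set $v(r)=u_t(rz)$. The contribution of the direction $z$ is
\[
\int_0^\infty\sqrt{\cV(v)\,(-v')_+}\;\sqrt r\,\varrho(r)\,dr
\le\Big(\int_0^\infty\cV(v)\,(-v')_+\,dr\Big)^{1/2}\Big(\int_0^\infty r\varrho(r)^2\,dr\Big)^{1/2}.
\]
By Pr\'ekopa's theorem the function $u_t=\chi_K*p_t$ is log-concave. Hence the set where $v'<0$ is an interval, and
\[
\int_0^\infty\cV(v)\,(-v')_+\,dr\le\int_0^1\cV(a)\,da=\frac14 .
\]
The other integral does not change if $Y_t$ is multiplied by a constant. We may thus compute it for
\[
\varrho(r)=\frac{r^{n-1}e^{-r^2/2}}{2^{n/2-1}\,\Gamma(n/2)} .
\]
By the duplication formula and the log-convexity of $\Gamma$,
\[
\int_0^\infty r\varrho(r)^2\,dr=\frac{\Gamma(n)}{2^{n-1}\Gamma(n/2)^2}
=\frac{\Gamma((n+1)/2)}{\sqrt\pi\,\Gamma(n/2)}\le\sqrt{\frac n{2\pi}} .
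\]
Averaging over $z$, we get $P_\gamma(K)\le\frac12(n/2\pi)^{1/4}+o(n^{1/4})$.
\end{proof}

\begin{rem}
Together with the lower bound of \cite{IX}, which is not used in our proofs, Theorem \ref{convex} shows that
\[
0.3125\,n^{1/4}\le\cP(n)\le0.3159\,n^{1/4}\qquad\text{for $n$ large}.
\]
We do not know whether $\cP(n)/n^{1/4}$ converges. Nor do we know whether the radial profile which gives equality in the last application of the Cauchy--Schwarz inequality can be approached by convex sets.
\end{rem}

We close with a consequence for Gaussian maxima. Ding, Eldan and Zhai \cite{DEZ} showed that the standard deviation of the maximum of a normalized Gaussian field is at least a universal constant divided by its mean, when the mean is large. We obtain the constant $\pi/\sqrt6$, which is the classical limiting value for independent variables and is therefore optimal.

\begin{prop}
For each $k$, let $M_k$ be the maximum of finitely many centered, jointly Gaussian variables with unit variance. If $m_k=\E M_k\to\infty$, then
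\[
\liminf_{k\to\infty}\;m_k^2\,\Var M_k\ge\frac{\pi^2}6 .
\]
\end{prop}

\begin{proof}
Write $M_k=\max_i\theta_i\cdot X$. Let $H_k$ be its distribution function and $Q_k$ its quantile function. For $a>0$ the set $\{M_k\le a\}$ is a polyhedron in $\cK(1,a)$, and for almost every $a$ its perimeter is $H_k'(a)$. By Theorem \ref{relax} and Jensen's inequality, for $a$ large,
\[
H_k'(a)\le a\big(\cV(H_k(a))+\delta(a)\big).
\]
Fix $0<p<p'<1$. Since $\Var M_k\le1$, both $Q_k(p)$ and $Q_k(p')$ stay at bounded distance from $m_k$. Integrating the last inequality between these two points, we get
\[
\liminf_{k\to\infty}\,m_k\big(Q_k(p')-Q_k(p)\big)\ge\int_p^{p'}\frac{dv}{\cV(v)}=Q(p')-Q(p),
\]
where $Q(p)=-\log\log(1/p)$. This is the quantile function of the Gumbel law, whose variance is $\pi^2/6$. Since
\[
\Var M_k=\iint_{0<p<p'<1}\big(Q_k(p')-Q_k(p)\big)^2\,dp\,dp',
\]
the conclusion follows from Fatou's lemma.
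\end{proof}

\end{document}
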